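\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Noe}{\widetilde{\mathcal{N}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of scattering for 1d NLKG]{A short proof of scattering for the one-dimensional Klein-Gordon equation with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda, Inui and Okamoto proved that finite-energy solutions of the defocusing Klein-Gordon equation with exponential nonlinearity on the line obey a global space-time bound depending only on the energy, and scatter. We give a short proof of their theorem. Like them, we take as known the Strichartz estimates and Dodson's theorem on the quintic Schr\"odinger equation. We then count the wave packets on which a solution concentrates and pass to weak limits. No profile decomposition, stability theory, Lorentz boost or minimal counterexample is needed.
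\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behavior of solutions $u:\R_t\times\R_x\to\R$ to
\begin{equation}\label{NLKG}
u_{tt}-u_{xx}+u+\No(u)=0,\qquad \No(u):=(e^{u^2}-1-u^2)u,
\end{equation}
with data in $H^1(\R)\times L^2(\R)$. The conserved energy is
\[
E(u):=\frac12\int_\R\big\{u_t^2+u_x^2+u^2+\Noe(u)\big\}\,dx,\qquad
\Noe(u):=e^{u^2}-1-u^2-\tfrac12u^4 .
\]
Global existence is elementary. Scattering is harder, because the leading term $\frac12u^5$ of $\No(u)$ is mass-critical.

The Cauchy problem with exponential nonlinearities was studied by Nakamura and Ozawa \cite{NO}. Nakanishi \cite{Nak99} proved scattering for defocusing mass-supercritical powers in dimensions one and two. He also showed \cite{Nak08} that space-time bounds for the mass-critical Klein-Gordon equation imply such bounds for the nonlinear Schr\"odinger equation (NLS). Killip, Stovall and Visan \cite{KSV} proved the converse in two dimensions. Ikeda, Inui and Okamoto \cite{IIO} adapted their method to \eqref{NLKG}, using Dodson's theorem \cite{Dod}. Cheng, Guo and Masaki \cite{CGM} extended it to higher dimensions and shortened its inverse Strichartz step. These three papers follow the scheme of Kenig and Merle \cite{KM}. On the NLS side, Wang \cite{Wang} has recently given a proof of the two-dimensional theorem without profile decompositions.

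Our goal is a simpler proof of the following result.

\begin{thm}\label{thm:main}
Let $(u_0,u_1)\in H^1(\R)\times L^2(\R)$ and $0\le\gamma\le\frac12$. Then \eqref{NLKG} has a unique global solution with $(u(0),u_t(0))=(u_0,u_1)$, and
\begin{equation}\label{bound}
\|u\|_{L^\infty_tH^1_x}+\|u_t\|_{L^\infty_tL^2_x}+\|\lr{\partial_x}^\gamma u\|_{L^6_{t,x}}\le C(E(u)).
\end{equation}
Moreover, there are finite-energy solutions $u^\pm$ of $u^\pm_{tt}-u^\pm_{xx}+u^\pm=0$ such that
\[
\lim_{t\to\pm\infty}\|(u,u_t)(t)-(u^\pm,u^\pm_t)(t)\|_{H^1\times L^2}=0 .
\]
\end{thm}

This contains \cite[Theorem 1.1]{IIO}, which is the range $0<\gamma<\frac5{12}$. Apart from textbook facts, we quote two results, both of which are also quoted in \cite{IIO}: the Strichartz estimates (Lemma \ref{lem:Str}) and Dodson's theorem (Theorem \ref{thm:Dod}). The second is a consequence of Theorem \ref{thm:main} (Remark \ref{rmk:nec}), so every proof must either quote it or reprove it. The passage from NLS to \eqref{NLKG}, which is the subject of \cite{IIO}, is proved here in full.

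We use the norm $L^5_tL^{10}_x$. It places $\No(u)$ in $L^1_tL^2_x$, so $u$ is an integrable superposition of free waves and no fractional derivative of $\No(u)$ is ever estimated. The proof then has four steps.
\begin{enumerate}
\item On every time interval where this norm equals one, the solution correlates with a wave packet located in that interval (\S\ref{sec:IS}). The proof uses Plancherel's theorem where \cite{KSV,IIO} use Lorentz boosts and the bilinear restriction theorem.
\item Viewed in the frame of such packets, a sequence of solutions converges \emph{weakly} to a solution of \eqref{NLKG} or of NLS (\S\ref{sec:limit}). This replaces the construction of approximate solutions and the stability theory.
\item If the norms diverge, then by Bessel's inequality one frame captures infinitely many packets, and the limit in that frame does not scatter (\S\ref{sec:count}). This replaces the profile decomposition.
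\item A Morawetz estimate shows that a non-scattering solution of almost minimal energy cannot exist (\S\ref{sec:death}). This replaces the analysis of almost periodic solutions.
\end{enumerate}

Many ingredients are borrowed. The comparison with NLS in moving, dilated frames comes from \cite{KSV,IIO}; for the nonrelativistic limit in general see \cite{MN}. Finding one bubble in each of many consecutive intervals is an idea of Bourgain \cite{Bou98,Bou99}. Orthogonality of frames is familiar from \cite{BG,CK}, and the use of an energy threshold from \cite{Bou99,KM}. In \S\ref{sec:IS} we combine the classical bilinear change of variables \cite{Fef} with a level-dependent splitting, as in the proof of the Sobolev inequality in \cite{CX}. The local smoothing computation in \S\ref{sec:limit} is that of \cite{KPV}, and Lemma \ref{lem:Mor} is a weak form of Nakanishi's Morawetz estimate \cite{Nak99}. What we contribute is the localized inverse inequality with its short proof, and the counting argument that makes weak limits sufficient.

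\subsection{Notation}
The Fourier transform is unitary, $\lr{\xi}:=(1+\xi^2)^{1/2}$, $D:=-i\partial_x$ and $\omega:=\lr{D}$. We write $P_J:=\mathbf 1_J(D)$ for an interval $J$. The $L^p(\R)$ norm is $\|\cdot\|_p$, and $\lr{\cdot,\cdot}$ and $\wto$ denote the inner product and weak convergence in $L^2(\R)$. For a time interval $I$ we put
\[
S_I(u):=\|u\|_{L^5_t(I;L^{10}_x)} .
\]
The letter $A$ denotes an upper bound for the energy, and implicit constants may depend on it. For $a>0$, the operator $\omega^{-a}$ is convolution with a probability density, hence a contraction on every $L^p$.

\section{Fundamental tools}

We attach to $u$ the complex-valued functions
\[
z:=\omega u+iu_t,\qquad Z(t):=e^{it\omega}z(t).
\]
Then $u=\omega^{-1}\Re z$, and \eqref{NLKG} becomes
\begin{equation}\label{Zeq}
iZ'(t)=e^{it\omega}\No(u(t)).
\end{equation}
If $E(u)\le A$, then $\|z\|_2^2\le2A$, and the latter bound gives $\|u\|_\infty^2\le A$. Set $G(u):=u\No(u)-\Noe(u)$. The Taylor series show that, for $u^2\le A$,
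\begin{equation}\label{Nbd}
|\No(u)|\lesssim|u|^5,\quad |\No(u)-\tfrac12u^5|\lesssim u^6,\quad 0\le\Noe(u)\lesssim u^6,\quad \tfrac13u^6\le G(u)\lesssim u^6 .
\end{equation}

\subsection{Strichartz estimates and local theory}
Since $H^1\subset L^\infty$, the map $z\mapsto\No(\omega^{-1}\Re z)$ is Lipschitz on bounded subsets of $L^2$. Picard iteration and conservation of energy give a unique global solution $z\in C(\R;L^2)$ for each datum. It depends continuously on the datum, and $H^1$ regularity of $z$ persists; this justifies the identities of \S\ref{sec:death} by approximation. Sobolev's inequality gives $S_I(u)\lesssim|I|^{1/5}$.

A pair $(q,r)$ is \emph{admissible} if $4<q\le\infty$ and $\frac2q+\frac1r=\frac12$.

\begin{lem}[Strichartz estimate, see \cite{GV}]\label{lem:Str}
If $(q,r)$ is admissible, then
\[
\|\omega^{-3/q}e^{-it\omega}\phi\|_{L^q_t(\R;L^r_x)}\le C_q\|\phi\|_2 .
\]
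\end{lem}

Suppose that $E(u)\le A$ and $S_I(u)\le L$. By \eqref{Zeq} and \eqref{Nbd},
\begin{equation}\label{BV}
\int_I\|Z'(t)\|_2\,dt\lesssim S_I(u)^5 .
\end{equation}
In particular, $Z$ has strong limits at the ends of $I$. For $t_0,t\in I$ we have
\begin{equation}\label{super}
z(t)=e^{-it\omega}Z(t_0)+\int_{t_0}^te^{-it\omega}Z'(\tau)\,d\tau .
\end{equation}
Thus $z$ is a superposition of free waves, truncated in time, whose data have total $L^2$ norm $\lesssim_L1$. By Minkowski's inequality, linear and bilinear space-time estimates for free waves carry over to $z$. In particular, for admissible $(q,r)$ and bounded $m$,
\begin{gather}
\|\omega^{-3/q}m(D)z\|_{L^q_t(I;L^r_x)}\lesssim_{L,q}\|m\|_\infty,\label{StrNL}\\
S_I(u)\le S_I\big(\omega^{-1}e^{-it\omega}Z(t_0)\big)+C_AS_I(u)^5.\label{Duh}
\end{gather}

\subsection{Wave packets and frames}
To parameters $(t_0,x_0,\xi_0,\lambda)\in\R^3\times(0,\infty)$ we associate the unitary operator $\Gamma$ on $L^2$ given by
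\[
\widehat{\Gamma\phi}(\xi):=\lambda^{1/2}e^{i(t_0\lr\xi-x_0\xi)}\widehat\phi\big(\lambda(\xi-\xi_0)\big).
\]
We also introduce coordinates $(s,y)$, a phase $\theta$ and a symbol $\Omega$ by
\begin{gather*}
t=t_0+\lambda^2s,\qquad x=x_0+\lambda y+\frac{\xi_0}{\lr{\xi_0}}\lambda^2s,\qquad
\theta:=\lambda\xi_0y-\frac{\lambda^2s}{\lr{\xi_0}},\\
\Omega(k):=\lambda^2\Big(\lr{\xi_0+k/\lambda}-\lr{\xi_0}-\frac{\xi_0k}{\lambda\lr{\xi_0}}\Big).
\end{gather*}
We write $\Omega$ for the multiplier $\Omega(D)$ as well. The substitution $\xi=\xi_0+k/\lambda$ gives
\begin{equation}\label{conj}
(e^{-it\omega}\Gamma\phi)(x)=\lambda^{-1/2}e^{i\theta}(e^{-is\Omega}\phi)(y).
\end{equation}
Note that $\Omega(0)=\Omega'(0)=0$ and $\Omega''(k)=\lr{\xi_0+k/\lambda}^{-3}\in(0,1]$. For admissible $(q,r)$, the $L^q_tL^r_x$ norm of $\lambda^{-1/2}v(s,y)$ equals the $L^q_sL^r_y$ norm of $v$.

\begin{dfn}
A \emph{frame} is a sequence of such operators $\Gamma_n$, with parameters $(t_n,x_n,\xi_n,\lambda_n)$, of one of two types. In a \emph{Klein-Gordon frame}, $\lambda_n\equiv1$ and $\xi_n\equiv0$. In a \emph{Schr\"odinger frame}, $\lambda_n\to\infty$ and $\xi_n\to\xi_\infty\in\R$. Two frames are \emph{orthogonal} if $\lr{\Gamma_n\phi,\Gamma_n'\psi}\to0$ for all $\phi,\psi\in L^2$.
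\end{dfn}

In a frame, $\Omega_n\to\Omega_\infty$ in $C^2_{\rm loc}$, where $\Omega_\infty(k)=\lr k-1$ for the first type and $\Omega_\infty(k)=k^2/(2\lr{\xi_\infty}^3)$ for the second. Since $\Omega_n''\gtrsim_J1$ on each bounded interval $J$, van der Corput's lemma gives, uniformly in $n$ and $y$,
\begin{equation}\label{vdC}
\Big|\int_Je^{iky-is\Omega_n(k)}\,dk\Big|\lesssim_J|s|^{-1/2},\qquad
\|e^{-is\Omega_n}\chi\|_\infty\lesssim_\chi\lr s^{-1/2}\quad(\widehat\chi\in C_c^\infty).
\end{equation}

\begin{lem}\label{lem:frames}
After passing to a subsequence, two frames $\Gamma_n$, $\Gamma_n'$ are either orthogonal, or such that $\Gamma_n^{-1}\Gamma_n'\phi$ converges strongly for every $\phi\in L^2$.
\end{lem}

\begin{proof}
The Fourier transform of $\Gamma_n^{-1}\Gamma_n'\phi$ has the form
\[
e^{i\Phi_n(k)}\,r_n^{1/2}\widehat\phi(r_nk+d_n),\qquad \Phi_n(k)=a_n+b_nk+c_n\Omega_n(k),
\]
where $r_n=\lambda_n'/\lambda_n$ and $a_n,b_n,c_n,d_n$ are real. We may assume that $e^{ia_n}$ converges and that $r_n,b_n,c_n,d_n$ converge in $[-\infty,\infty]$.

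If $r_n\to0$, $r_n\to\infty$ or $|d_n|\to\infty$, testing on functions with Fourier transform in $C_c$ shows that the frames are orthogonal. Otherwise $r_n^{1/2}\widehat\phi(r_nk+d_n)$ converges in $L^2$. If $|c_n|\to\infty$, then $e^{i\Phi_n}\to0$ weak-$*$ in $L^\infty$ by \eqref{vdC}. The same holds by the Riemann-Lebesgue lemma if $c_n$ is bounded and $|b_n|\to\infty$. In both cases the frames are orthogonal. In the remaining case $e^{i\Phi_n}$ converges pointwise, and the second alternative holds.
\end{proof}

Suppose that $\Gamma^1_n,\dots,\Gamma_n^N$ are pairwise orthogonal and that $(\Gamma_n^j)^{-1}f_n\wto\psi^j$ for each $j$. Expanding $\|f_n-\sum_j\Gamma_n^j\psi^j\|_2^2\ge0$ gives Bessel's inequality
\begin{equation}\label{Bessel}
\sum_{j=1}^N\|\psi^j\|_2^2\le\liminf_{n\to\infty}\|f_n\|_2^2 .
\end{equation}

\section{A localized inverse Strichartz inequality}\label{sec:IS}

Define $h_0$ by $\widehat{h_0}=\mathbf 1_{[-1/2,1/2]}$, so that $\|h_0\|_2=1$. In the next theorem, \eqref{ISa} says that the solution correlates with a wave packet, and \eqref{ISb} says that the packet is located in $I$.

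\begin{thm}\label{thm:IS}
For each $A$ there are $K\ge1$ and $\delta\in(0,1]$ with the following property. Let $E(u)\le A$, and let $I$ be a compact interval with $S_I(u)=1$. Then there are parameters with $t_0\in I$, $|\xi_0|\le K$ and $\lambda\ge\frac1{2K}$ such that $h:=\Gamma h_0$ satisfies
\begin{gather}
|\lr{Z(t_0),h}|\ge\delta,\label{ISa}\\
|\lr{\psi,h}|^8\lesssim\int_I\|P_{[-K,K]}e^{-it\omega}\psi\|_4^8\,dt\qquad\text{for all }\psi\in L^2.\label{ISb}
\end{gather}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to $L^8_tL^4_x$.}
Write $P:=P_{[-K,K]}$. By \eqref{StrNL} we have $S_I(\omega^{-1}(1-P)z)\lesssim K^{-2/5}$. Since $|u|\le|\omega^{-1}z|$, we can fix $K=K(A)$ so that $S_I(\omega^{-1}Pz)\ge\frac12$. The pair $(5,10)$ lies between the admissible pairs $(\frac92,18)$ and $(8,4)$. Hence H\"older's inequality and \eqref{StrNL} give
\begin{equation}\label{lower}
\int_I\mu(t)^2\,dt\gtrsim1,\qquad\text{where }\mu(t):=\|Pz(t)\|_4^4 .
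\end{equation}

\emph{Step 2: a bilinear estimate.}
For $R>0$ and $m\in\mathbb Z$, let $J_m:=[mR,(m+1)R)\cap[-K,K]$, and put
\[
B_R(f,g):=\sum_{|m-m'|\ge2}P_{J_m}f\cdot P_{J_{m'}}g .
\]
Only frequencies with $|\xi|,|\eta|\le K$ and $|\xi-\eta|\ge R$ occur here. The map $(\xi,\eta)\mapsto(\xi+\eta,\lr\xi+\lr\eta)$ is injective on each side of the diagonal, and for these frequencies its Jacobian is at least $\lr K^{-3}|\xi-\eta|$ in modulus. Plancherel's theorem in $(t,x)$ gives
\[
\|B_R(e^{-it\omega}\phi,e^{-it\omega}\psi)\|_{L^2_{t,x}}^2\lesssim\iint_{|\xi-\eta|\ge R}\frac{|\widehat\phi(\xi)|^2|\widehat\psi(\eta)|^2}{|\xi-\eta|}\,d\xi\,d\eta .
\]
The integral of the right side over $R\in(0,\infty)$ is $\|\phi\|_2^2\|\psi\|_2^2$. Inserting \eqref{super} in both arguments and using Minkowski's inequality in $L^2(dR\,dt\,dx)$, we obtain
\begin{equation}\label{bil}
\int_I\int_0^\infty\|B_R(z(t),z(t))\|_2^2\,dR\,dt\lesssim1 .
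\end{equation}

\emph{Step 3: concentration.}
We claim that, if $\delta=\delta(A)$ is small, there are $t_0\in I$, $x_0\in\R$ and an interval $J\subset[-K,K]$ with
\begin{equation}\label{conc}
|J|\ge\delta|I|^{-1/2},\qquad|P_Jz(t_0,x_0)|\ge\delta|J|^{1/2}.
\end{equation}
Suppose not; in this step constants do not depend on $\delta$. For intervals shorter than $\delta|I|^{-1/2}$ we use the trivial bound $\|P_Jz\|_\infty^2\lesssim|J|$. Then, for all $t\in I$, $R>0$ and $m$,
\[
\|P_{J_m}z(t)\|_\infty^2\lesssim\delta^2R+\delta|I|^{-1/2}.
\]
The products $P_{J_m}z\cdot P_{J_{m'}}z$ with $|m-m'|\le1$ have boundedly overlapping Fourier supports, so
\[
\|(Pz)^2-B_R(z,z)\|_2^2\lesssim\sum_m\|P_{J_m}z\|_4^4\le\|z\|_2^2\,\sup_m\|P_{J_m}z\|_\infty^2 .
\]
It follows that
\[
\big(\mu(t)-C\delta|I|^{-1/2}-C\delta^2R\big)_+\le2\|B_R(z(t),z(t))\|_2^2 .
\]
Integrating over $R>0$ and $t\in I$ and using \eqref{bil}, we find
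\[
\frac1{2C\delta^2}\int_I\big(\mu(t)-C\delta|I|^{-1/2}\big)_+^2\,dt\lesssim1 .
\]
Hence $\int_I\mu^2\,dt\lesssim\delta^2$, which contradicts \eqref{lower} for small $\delta$.

\emph{Step 4: the packet.}
Let $\xi_0$ be the center of $J$ and let $\lambda:=|J|^{-1}$. Then
\[
\lr{Z(t_0),h}=\sqrt{2\pi}\,|J|^{-1/2}P_Jz(t_0,x_0),
\]
so \eqref{ISa} holds. By \eqref{conc}, there is an interval $I'\subset I$ of length $\delta^2\lambda^2$ containing $t_0$. For $t\in I'$ we have $|s|\le1$. Since $|\Omega'(k)|\le|k|$, one integration by parts gives $|e^{-is\Omega}h_0(y)|\lesssim\lr y^{-1}$. By \eqref{conj}, $\|e^{-it\omega}h\|_{4/3}\lesssim\lambda^{1/4}$. As $h=Ph$,
\[
|\lr{\psi,h}|=|\lr{Pe^{-it\omega}\psi,e^{-it\omega}h}|\lesssim\lambda^{1/4}\|Pe^{-it\omega}\psi\|_4\qquad(t\in I').
\]
Raising this to the eighth power and averaging over $I'$ gives \eqref{ISb}.
\end{proof}

\section{NLS as a weak limit of the Klein-Gordon equation}\label{sec:limit}

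We use Dodson's theorem in the following form. The constants $a,b$ can be normalized by scaling, and the uniqueness statement is part of the standard local theory \cite{Caz}.

\begin{thm}[\cite{Dod}]\label{thm:Dod}
Let $a,b>0$ and $\phi\in L^2(\R)$. The problem
\begin{equation}\label{NLS}
iw_s+aw_{yy}=b|w|^4w,\qquad w(0)=\phi,
\end{equation}
has a solution $w\in C(\R;L^2)\cap L^6(\R^2)$. It is unique in $C_sL^2_y\cap L^6_{s,y}$ on any interval containing $0$. Moreover $\|w(s)\|_2=\|\phi\|_2$, and $e^{-ias\partial_y^2}w(s)$ converges in $L^2$ as $s\to\pm\infty$.
\end{thm}

Let $u_n$ be solutions of \eqref{NLKG} with $E(u_n)\le A$, and let $\Gamma_n$ be a frame such that $\Gamma_n^{-1}Z_n(t_n)\wto\phi$. We define the \emph{profile} $W\in C(\R;L^2)$, with $W(0)=\phi$, as follows.
\begin{itemize}
\item In a Klein-Gordon frame, $W(s):=e^{is\omega}(\omega U+iU_s)(s)$, where $U$ is the solution of \eqref{NLKG} with $(\omega U+iU_s)(0)=\phi$.
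\item In a Schr\"odinger frame, $W(s):=e^{is\Omega_\infty}w(s)$, where $w$ solves \eqref{NLS} with $a=\frac12\lr{\xi_\infty}^{-3}$ and $b=\frac5{32}\lr{\xi_\infty}^{-5}$.
\end{itemize}

\begin{thm}\label{thm:limit}
Let $\tau_n$ be times such that $\beta_n:=(\tau_n-t_n)/\lambda_n^2\to\beta\in[-\infty,\infty]$. Assume that $S_{I_n}(u_n)$ is bounded, where $I_n$ is the interval between $t_n$ and $\tau_n$. Then $W(\beta):=\lim_{s\to\beta}W(s)$ exists in $L^2$, and
\begin{equation}\label{wlim}
\Gamma_n^{-1}Z_n(\tau_n)\wto W(\beta),\qquad\|W(\beta)\|_2\ge c_A\|\phi\|_2,
\end{equation}
where $c_A>0$ depends only on $A$. In a Klein-Gordon frame with $\beta=\pm\infty$, we also have $E(U)=\frac12\|W(\beta)\|_2^2$.
\end{thm}

\begin{proof}
It suffices to argue along a subsequence. We take $\tau_n\ge t_n$; the other case is the same with the intervals reversed.

\emph{Step 1: the limit of the Duhamel formula.}
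In the coordinates $(s,y)$ of $\Gamma_n$, define for $s\ge0$
\begin{align*}
F_n(s,y)&:=\mathbf 1_{[0,\beta_n]}(s)\,\lambda_n^{5/2}e^{-i\theta_n}\No(u_n(t,x)),\\
W_n(s)&:=\Gamma_n^{-1}Z_n(t_n)-i\int_0^se^{is'\Omega_n}F_n(s')\,ds',\\
v_n(s)&:=\lr{\xi_n+D/\lambda_n}^{-1}e^{-is\Omega_n}W_n(s).
\end{align*}
By \eqref{Zeq} and \eqref{conj}, for $0\le s\le\beta_n$ we have
\[
W_n(s)=\Gamma_n^{-1}Z_n(t),\qquad\omega^{-1}z_n(t,x)=\lambda_n^{-1/2}e^{i\theta_n}v_n(s,y).
\]
In particular $W_n(\infty)=\Gamma_n^{-1}Z_n(\tau_n)$. By \eqref{StrNL}, $v_n$ is bounded in $L^6_{s,y}\cap L^5_sL^{10}_y$ on $[0,\beta_n]$. Since $|F_n|\lesssim|v_n|^5$, the sequence $F_n$ is bounded in $L^{6/5}_{s,y}\cap L^1_sL^2_y$. We may therefore assume that $F_n$ converges weakly in $L^{6/5}_{s,y}$ to some $F\in L^1_sL^2_y$, which vanishes for $s>\beta$.

Let $\widehat\chi\in C_c^\infty$. For each $s$ we have $e^{-is\Omega_n}\chi\to e^{-is\Omega_\infty}\chi$ in $L^2_y\cap L^\infty_y$, and \eqref{vdC} gives $\|e^{-is\Omega_n}\chi\|_6\lesssim_\chi\lr s^{-1/3}$. By dominated convergence, the convergence holds in $L^6(\R^2)$. Pairing $W_n(s)$ with $\chi$, we conclude that
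\begin{equation}\label{Wtilde}
W_n(s)\wto\wt W(s):=\phi-i\int_0^se^{is'\Omega_\infty}F(s')\,ds'\qquad\text{for every }s\in[0,\infty].
\end{equation}
The function $\wt W$ is strongly continuous on $[0,\infty]$ and constant on $[\beta,\infty]$. So the existence of $W(\beta)$ and the convergence in \eqref{wlim} follow once we show that $\wt W=W$ on $[0,\beta)$. To do this we identify $F$ on $(0,\beta)\times\R$.

\emph{Step 2: Klein-Gordon frames.}
Here $\theta_n=-s$ and $\Omega_n=\omega-1$. By \eqref{Wtilde}, for $0\le s<\beta$,
\begin{equation}\label{ptwise}
u_n(t_n+s,x_n+\cdot)=\omega^{-1}\Re\, e^{-is\omega}W_n(s)\longrightarrow\wt U(s):=\omega^{-1}\Re\, e^{-is\omega}\wt W(s)
\end{equation}
weakly in $H^1$, hence pointwise and boundedly. Thus $F=e^{is}\No(\wt U)$. Now \eqref{Wtilde} is the integral form of \eqref{Zeq}, and uniqueness gives $\wt U=U$ and $\wt W=W$.

For $0\le s<\beta$, weak convergence gives $\|W(s)\|_2^2\le2A$, so $\Noe(U(s))\lesssim U(s)^2$. Therefore $\|\phi\|_2^2\le2E(U)\lesssim\|W(s)\|_2^2$, which proves the inequality in \eqref{wlim}. If $\beta=\infty$, then $\No(U)\in L^1_s((0,\infty);L^2_y)$. Hence $\int\Noe(U)\,dy\le\|U\|_2\|\No(U)\|_2\to0$ along some sequence $s\to\infty$, and so $E(U)=\frac12\|W(\infty)\|_2^2$.

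\emph{Step 3: Schr\"odinger frames.}
Put $\wt w(s):=e^{-is\Omega_\infty}\wt W(s)$ and $v:=\lr{\xi_\infty}^{-1}\wt w$. We first show that $v_n\to v$ in $L^2_{\rm loc}$. Let $Q_R:=P_{[-R,R]}$. By \eqref{Wtilde}, $Q_Rv_n\to Q_Rv$ pointwise and boundedly. For the high frequencies, recall that $\Omega_n$ is strictly convex with its minimum at $0$. Taking $\Omega_n(k)$ as a new variable on each of $\{\pm k>R\}$ and using Plancherel's theorem in $s$, we get
\[
\sup_y\int_\R\big|(1-Q_R)e^{-is\Omega_n}\psi(y)\big|^2\,ds\le\frac{2\|\psi\|_2^2}{\min_\pm|\Omega_n'(\pm R)|}.
\]
We have $|\Omega_n'(\pm R)|\to R\lr{\xi_\infty}^{-3}$, and $W_n'$ is bounded in $L^1_sL^2_y$. Minkowski's inequality therefore yields
\[
\limsup_{n\to\infty}\|(1-Q_R)v_n\|_{L^\infty_yL^2_s}\le CR^{-1/2}
\]
with $C$ independent of $R$. Letting $R\to\infty$ proves that $v_n\to v$ in $L^2_{\rm loc}$. Together with the $L^6$ bound, this shows that $v\in L^6((0,\beta)\times\R)$ and that $v_n\to v$ in $L^5_{\rm loc}((0,\beta)\times\R)$.

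For $0\le s\le\beta_n$ we have $u_n=\lambda_n^{-1/2}\Re(e^{i\theta_n}v_n)$, so \eqref{Nbd} gives
\[
F_n=\frac1{64}\sum_{m=0}^5\binom5me^{i(2m-6)\theta_n}v_n^m\,\overline{v_n}^{\,5-m}+O\big(\lambda_n^{-1/2}|v_n|^6\big).
\]
The error tends to zero in $L^1$, and each product $v_n^m\overline{v_n}^{\,5-m}$ converges in $L^1_{\rm loc}$. The phase $\theta_n$ is linear in $(s,y)$ and $|\partial_s\theta_n|\to\infty$. By the Riemann-Lebesgue lemma, only the term $m=3$ survives in the sense of distributions. Hence
\[
F=\tfrac5{32}|v|^4v=b|\wt w|^4\wt w .
\]
Thus \eqref{Wtilde} is the Duhamel formula for \eqref{NLS}. Uniqueness gives $\wt w=w$ and $\wt W=W$. Finally, $\|W(\beta)\|_2=\|\phi\|_2$ by conservation of mass.
\end{proof}

\begin{rmk}\label{rmk:nec}
The construction of $\wt w$ did not use Theorem \ref{thm:Dod}. Take any Schr\"odinger frame with $t_n\equiv0$, and let $Z_n(0)=\Gamma_n\phi$ and $\tau_n=\pm\lambda_n^3$. If Theorem \ref{thm:main} is known, then $S_\R(u_n)$ is bounded, because $\No(u_n)$ is bounded in $L^{6/5}_{t,x}$ and the inhomogeneous Strichartz estimate applies. The proof above then produces a global scattering solution of \eqref{NLS} with datum $\phi$. This is the implication found in \cite{Nak08}.
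\end{rmk}

\section{Extraction of a non-scattering solution}\label{sec:count}

\begin{prop}\label{prop:count}
Let $u_n$ be solutions with $E(u_n)\le A$ and $S_{[0,\infty)}(u_n)\to\infty$, the value $\infty$ being allowed. Along a subsequence, there is a Klein-Gordon frame with $t_n\ge0$ and $\sup_nS_{[0,t_n]}(u_n)<\infty$ whose limit solution $U$ satisfies $S_{[0,\infty)}(U)=\infty$.
\end{prop}

\begin{proof}
Starting from time $0$, cut off consecutive compact intervals $I_n^1,I_n^2,\dots$ with $S_{I_n^j}(u_n)=1$. For each $j$, the interval $I_n^j$ is defined for all large $n$. Theorem \ref{thm:IS} gives times $t_n^j\in I_n^j$ and packets $h_n^j$ with
\begin{equation}\label{corr}
|\lr{Z_n(t_n^j),h_n^j}|\ge\delta .
\end{equation}
The intervals do not overlap, so \eqref{ISb} and Lemma \ref{lem:Str} give
\begin{equation}\label{ell8}
\sum_j|\lr{\psi,h_n^j}|^8\lesssim\|\psi\|_2^8\qquad(\psi\in L^2).
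\end{equation}

By a diagonal argument, we may assume that for each $j$ the frequency parameter of $h_n^j$ converges in $[-K,K]$ and its scale converges in $[\frac1{2K},\infty]$. If the scale tends to infinity, let $\Gamma_n^j$ be the frame with the parameters of $h_n^j$. Otherwise let $\Gamma_n^j$ be the Klein-Gordon frame with the same time and position parameters. In both cases $(\Gamma_n^j)^{-1}h_n^j$ converges strongly to a unit vector. Passing to a further subsequence, we may assume the following for all $j,k$:
\begin{itemize}
\item $(\Gamma_n^k)^{-1}Z_n(t_n^k)\wto\phi^k$, with profile $W^k$;
\item $t_n^k/(\lambda_n^k)^2$ and $(t_n^j-t_n^k)/(\lambda_n^k)^2$ converge in $[-\infty,\infty]$;
\item the pair $(\Gamma^k_n,\Gamma_n^j)$ satisfies one of the alternatives of Lemma \ref{lem:frames}.
\end{itemize}

By \eqref{corr}, $\|\phi^k\|_2\ge\delta$. Since $S_{[0,t_n^k]}(u_n)\le k^{1/5}$, Theorem \ref{thm:limit} applies with $\tau_n=0$. It shows that $(\Gamma_n^k)^{-1}Z_n(0)$ has a weak limit of norm at least $c_A\delta$, a bound independent of $k$. By \eqref{Bessel}, any pairwise orthogonal family of these frames has at most $2A(c_A\delta)^{-2}$ members. Choose a maximal such family. Every frame $\Gamma_n^j$ fails to be orthogonal to some member of it. Hence there are an index $k$ and an infinite set $\mathcal J$ of indices $j>k$ for which $\Gamma_n^j$ is not orthogonal to $\Gamma_n^k$.

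For $j\in\mathcal J$, Lemma \ref{lem:frames} shows that $(\Gamma_n^k)^{-1}h_n^j$ converges strongly to a unit vector $h^j$. Applying \eqref{ell8} to $\Gamma_n^k\psi$ and letting $n\to\infty$, we get $\sum_{j\in\mathcal J}|\lr{\psi,h^j}|^8\lesssim\|\psi\|_2^8$. Therefore
\begin{equation}\label{null}
h^j\wto0\qquad\text{as }j\to\infty\text{ in }\mathcal J .
\end{equation}
On the other hand, Theorem \ref{thm:limit} with $\tau_n=t_n^j$ gives $(\Gamma_n^k)^{-1}Z_n(t_n^j)\wto W^k(\beta^j)$ for some $\beta^j\in[0,\infty]$. Passing to the limit in \eqref{corr},
\begin{equation}\label{stay}
|\lr{W^k(\beta^j),h^j}|\ge\delta\qquad(j\in\mathcal J).
\end{equation}
If $W^k(s)$ converged as $s\to\infty$, the set $W^k([0,\infty])$ would be compact in $L^2$, and \eqref{null} would contradict \eqref{stay}. So $W^k(s)$ does not converge. By Theorem \ref{thm:Dod}, $\Gamma_n^k$ is not a Schr\"odinger frame. It is thus a Klein-Gordon frame, and $S_{[0,\infty)}(U)=\infty$ by \eqref{BV}.
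\end{proof}

\section{Death of non-scattering solutions}\label{sec:death}

We need one piece of global information on \eqref{NLKG}: every solution is small during some late time intervals.

\begin{lem}\label{lem:Mor}
For every finite-energy solution $u$, there are times $T_n\to\infty$ such that $\|u\|_{L^6([T_n,T_n+1]\times\R)}\to0$.
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{logavg}
\int_1^T\int_\R G(u)\,dx\,\frac{dt}t=o(\log T)\qquad(T\to\infty),
\end{equation}
since $G(u)\ge\frac13u^6$. Set
\[
\ell:=\tfrac12\big(u_t^2-u_x^2-u^2-\Noe(u)\big),\qquad\rho:=u_t^2-\ell,\qquad p:=-u_tu_x .
\]
Then $\rho$ is the energy density, $|p|\le\rho$, and $G=G(u)\lesssim\rho$. The equation gives
\[
\rho_t+p_x=0,\qquad p_t+(u_x^2+\ell)_x=0,\qquad(uu_t)_t-(uu_x)_x=2\ell-G .
\]
Write $\nu:=x/t$ and $Y:=u_x+\nu u_t$. For $a\in C_c^\infty(\R)$ with primitive $\wt a$, and for $t\ge1$, these identities yield
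\begin{align*}
\frac d{dt}\int\wt a(\nu)\rho\,dx&=\frac1t\int a(\nu)(\nu\ell-u_tY)\,dx,\\
\frac d{dt}\int\wt a(\nu)p\,dx&=\frac1t\int a(\nu)(\ell+u_xY)\,dx,\\
\frac d{dt}\,\frac1t\int a(\nu)uu_t\,dx&=\frac1t\int a(\nu)(2\ell-G)\,dx+O(t^{-2}).
\end{align*}
The three quantities being differentiated are bounded in terms of the energy. Fix $\sigma\in C_c^\infty(\R;[0,1])$ with $\sigma=1$ on $[-1,1]$, and put
\[
[H]:=\int_1^T\int_\R\sigma(\nu)H\,dx\,\frac{dt}t .
\]
Take $a=\nu\sigma$ in the first identity and $a=\sigma$ in the second, and use the third to eliminate $\ell$. This gives, uniformly in $T$,
\begin{equation}\label{two}
\big[\nu u_tY-\tfrac12\nu^2G\big]=O(1),\qquad\big[u_xY+\tfrac12G\big]=O(1).
\end{equation}
Adding these, we get $[Y^2+\frac12(1-\nu^2)G]=O(1)$.

From $\rho_t+p_x=0$ and $|p|\le\rho$ we have $\int_{|x|>R+t}\rho(t)\,dx\le\int_{|x|>R}\rho(0)\,dx$. With $\kappa(\nu):=\min\{1,(|\nu|-1)_+\}$, it follows that
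\[
\int\kappa(\nu)\rho(t)\,dx\le\frac Rt\,E(u)+\int_{|x|>R}\rho(0)\,dx\qquad\text{for every }R>0 .
\]
So the left side tends to zero as $t\to\infty$. Since $\sigma(\nu)(\nu^2-1)_+\lesssim\kappa(\nu)$, we obtain $[Y^2]=o(\log T)$. The second relation in \eqref{two} and the Cauchy-Schwarz inequality now give
\[
[G]\le2[u_x^2]^{1/2}[Y^2]^{1/2}+O(1)=o(\log T).
\]
As $1-\sigma\lesssim\kappa$, the cutoff can be removed, and \eqref{logavg} follows.
\end{proof}

\begin{thm}\label{thm:qual}
Every finite-energy solution of \eqref{NLKG} satisfies $S_{[0,\infty)}(u)<\infty$.
\end{thm}

\begin{proof}
Suppose not, and let $E_*$ be the infimum of the energies of solutions with $S_{[0,\infty)}=\infty$. Put $A:=E_*+1$, and let $\eps\in(0,1)$ be small in terms of $A$. Choose $u$ with $S_{[0,\infty)}(u)=\infty$ and $E(u)<E_*+\eps$. Take $T_n$ from Lemma \ref{lem:Mor}, and apply Proposition \ref{prop:count} to $u_n:=u(T_n+\cdot)$. We obtain a Klein-Gordon frame $\Gamma_n$ and a limit $U$ with $S_{[0,\infty)}(U)=\infty$. In particular $E(U)\ge E_*$.

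We claim that $t_n\to\infty$. Otherwise $t_n\to t_\infty<\infty$ along a subsequence. By \eqref{ptwise}, which holds on every bounded time interval, $u_n(t_n+s,x_n+y)\to U(s,y)$ pointwise. The choice of $T_n$ and Fatou's lemma then give $U=0$ for $-t_\infty<s<1-t_\infty$. Hence $U\equiv0$, which is absurd.

We may therefore apply Theorem \ref{thm:limit} with $\tau_n=0$ and $\beta=-\infty$. It gives $\Gamma_n^{-1}Z_n(0)\wto\psi$, where $\|\psi\|_2^2=2E(U)\ge2E_*$. Consequently,
\[
\|Z_n(0)-\Gamma_n\psi\|_2^2=\|Z_n(0)\|_2^2-\|\psi\|_2^2+o(1)\le2\eps+o(1).
\]
Moreover, by Lemma \ref{lem:Str} and $t_n\to\infty$,
\[
S_{(-\infty,0]}(\omega^{-1}e^{-it\omega}\Gamma_n\psi)=S_{(-\infty,-t_n]}(\omega^{-1}e^{-it\omega}\psi)\to0 .
\]
Lemma \ref{lem:Str} and \eqref{Duh} now show that, for large $n$ and all $T>0$,
\[
S_{[-T,0]}(u_n)\le C\sqrt\eps+C_AS_{[-T,0]}(u_n)^5 .
\]
For small $\eps$, continuity in $T$ gives $S_{(-\infty,0]}(u_n)\le2C\sqrt\eps$. This is impossible, because $S_{[-T_n,0]}(u_n)=S_{[0,T_n]}(u)\to\infty$.
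\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and the first two bounds in \eqref{bound} come from the local theory and conservation of energy.

If $S_{[0,\infty)}(u)$ were unbounded over the solutions with $E(u)\le A$, Proposition \ref{prop:count} would produce a solution contradicting Theorem \ref{thm:qual}. By time reversal, $S_\R(u)\le C(A)$ whenever $E(u)\le A$. Then \eqref{StrNL} with $q=r=6$ gives, for $0\le\gamma\le\frac12$,
\[
\|\omega^\gamma u\|_{L^6_{t,x}}\le\|\omega^{1/2}u\|_{L^6_{t,x}}\le\|\omega^{-1/2}z\|_{L^6_{t,x}}\le C(A).
\]
This proves \eqref{bound}. By \eqref{BV}, $Z(t)$ converges in $L^2$ to limits $Z_\pm$ as $t\to\pm\infty$. The free solutions $u^\pm(t):=\omega^{-1}\Re(e^{-it\omega}Z_\pm)$ satisfy
\[
\|(u,u_t)(t)-(u^\pm,u_t^\pm)(t)\|_{H^1\times L^2}=\|Z(t)-Z_\pm\|_2\to0 .\qedhere
\]
\end{proof}

\end{document}
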